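\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\conc}{conc}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\clip}{clip}

\title{Tight convexification of the softmax, signomial terms and other
nested functions: a recursion and a dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The softmax, signomial terms and radial kernels are common sources of
non-convexity in optimization models, and the relaxations available for them are
not tight. For a single neuron, Carrasco and Mu\~noz (2024) showed that the
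concave envelope over a box can be assembled recursively from one-dimensional
convexifications. We study this envelope for functions built by nesting sums and
univariate functions. If every node of the expression is convex or has a concave
argument, a one-dimensional recursion yields the exact concave envelope. For fixed
depth, this gives separating hyperplanes in time polynomial in the dimension and in
$\log(1/\varepsilon)$. The result covers a softmax output, a monomial with
arbitrary exponents and the Gaussian kernel, whereas the convex envelopes of all
three are NP-hard to evaluate. For tree-shaped networks with smooth monotone
activations, we show that our condition is exactly the boundary between polynomial
time and NP-hardness.
\end{abstract}

\section{Introduction}\label{sec:intro}

The subject of this article is the convex hull of the graph
\begin{equation}\label{eq:S}
S:=\{(x,y)\in D\times\R \,:\, y=f(x)\},
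\end{equation}
where $D$ is a box and $f$ is obtained by nesting sums and univariate functions.
Three examples guide us:
\begin{equation}\label{eq:three}
\frac{e^{x_0}}{e^{x_0}+e^{x_1}+\dots+e^{x_n}},\qquad
\prod_{j=1}^n x_j^{a_j},\qquad
\exp\Big(-\sum_{j=1}^n w_j(x_j-m_j)^2\Big).
\end{equation}
The first is an output of the softmax, which has to be relaxed when verifying a
transformer \cite{shi,bonaert,wei}. The second is the building block of signomial
programming \cite{maranas}. The third appears when a trained Gaussian process is
embedded in an optimization model \cite{schweidtmann}.

The standard treatment of \eqref{eq:S} introduces a variable for each intermediate
expression and relaxes each univariate function separately \cite{mccormick}. The
error can be exponentially large (Example~\ref{ex:gap}). A long line of work has
tightened these relaxations \cite{wei,galileo,ks12,ks13,kms,he}. To the best of our
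knowledge, it has remained open for each function in \eqref{eq:three} whether the
tightest concave overestimator can be computed efficiently in arbitrary dimension.

For a neuron $\sigma(w^\top x+b)$, the corresponding question has a positive
answer. Anderson et al.\ \cite{anderson} treated piecewise linear convex $\sigma$.
Carrasco and Mu\~noz \cite{cm} treated S-shaped $\sigma$, that is, convex and then
concave, with a recursion that needs only a one-dimensional envelope at each step.
Their argument moves along directions on which $w^\top x$ is constant, so it does
not apply when the argument of $\sigma$ is non-linear, as it is in \eqref{eq:three}.

\paragraph{Contribution.}
Like \cite{cm}, we reduce an envelope in $n$ dimensions to a
short recursion of one-dimensional convexifications. Our recursion runs over the
expression tree of $f$ and in the space of slopes. The role of the S shape is then
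played by the order of the functions in the tree: convex near the root and concave
near the leaves. This has three consequences.
\begin{enumerate}
\item We obtain an exact formula for the concave envelope of every nested function
whose nodes are convex or have a concave argument (Theorem~\ref{thm:formula}). For
fixed depth, it can be evaluated to accuracy $\varepsilon$, together with a cut, in
time polynomial in $\log(1/\varepsilon)$ (Theorem~\ref{thm:poly}).
\item For tree-shaped networks, every sequence of smooth monotone activations that
violates this order leads to an NP-hard problem (Theorem~\ref{thm:dichotomy}).
\item We determine the complexity of both envelopes of the functions in
\eqref{eq:three} (Corollary~\ref{cor:three}). For the softmax and for monomials, the
best affine overestimator with a given slope is found in closed form with
$O(n\log n)$ operations.
\end{enumerate}

\paragraph{Notation.}
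The box is $D=\prod_j[l_j,u_j]$, and $\clip_j(t)$ is the point of $[l_j,u_j]$ closest
to $t$, with $\clip_j(-\infty)=l_j$. We write $\conc(f,D)$ and
$\conv(f,D)=-\conc(-f,D)$ for the concave and convex envelopes of $f$ over $D$. For
continuous $f$, the set $\conv(S)$ is the region between them. The \emph{intercept}
of a slope $c$ is
\[
\beta(c):=\max_{x\in D}\,\{f(x)-c^\top x\},
\]
so $c^\top x+\beta(c)$ is the lowest affine overestimator of $f$ with that slope.
\emph{Evaluating} an envelope means computing its value at a given rational point
within a given rational $\varepsilon>0$, encoded in binary.

\section{Literature review}\label{sec:lit}

\paragraph{Relaxations of the softmax and of trained models.}
The verifiers in \cite{shi,bonaert} decompose the softmax into exponentials and
reciprocals. Wei et al.\ \cite{wei} give tighter non-linear bounds, some of them
based on the log-sum-exp function. Multivariate linear bounds appear in
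\cite{galileo}, and polynomial enclosures in \cite{xie}. These works do not compute
an envelope in general dimension. In one dimension, intercepts of general
activations are used in \cite{kern}, and envelopes of the edge functions of
Kolmogorov--Arnold networks are computed in \cite{li}. For input convex networks,
\cite{liu} expresses the concave envelope as a linear program over the vertices of
the box, and notes that tight overestimators of non-convex networks are an open
problem.

\paragraph{Convex and concave envelopes.}
The concave envelope of a supermodular function is explicit when it is generated by
the vertices of the box \cite{trx}. This covers monomials with no exponent in
$(0,1)$. Non-polyhedral envelopes are known for certain bivariate functions
\cite{locatelli}, and for certain products of a convex and a component-wise concave
function \cite{ks12,ks13}. The closest work in scope is \cite{kms}, which
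overestimates monotone transformations of concave functions, including signomials
and log-concave functions. These overestimators are not envelopes in general. In
\cite{he}, composite functions are relaxed through finitely many estimators of their
inner functions.

\paragraph{Algorithms and complexity.}
Discretization applies to continuous supermodular functions \cite{bach,axelrod} and
to polynomial problems of bounded treewidth \cite{bienstock}, at a cost polynomial
in $1/\varepsilon$. Our interest is in a polynomial dependence on
$\log(1/\varepsilon)$.

Several of our tools are classical. Replacing a convex function by its tangents is
the basis of Toland's duality \cite{toland}. Reducing a low-rank non-convex problem
to a one-parameter family of convex ones is the theme of \cite{konno}. Subdividing
geometrically around the singularities of an algebraic function goes back at least
to \cite{yomdin}. Our hardness gadget is the usual number-partitioning argument for
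a concave function of a linear form; see, e.g., \cite{ahmed}. We claim no novelty
for this gadget or for its direct consequence for monomials. What is new is the
class of functions for which the recursion is exact, the polynomial-time algorithm
for it, and the matching classification.

\section{Main results and discussion}\label{sec:main}

\subsection{Definitions and reductions}

\begin{definition}\label{def:nested}
A \emph{nested function} on $D$ is given by a rooted tree whose leaves are in
bijection with the variables. Each node $v$ has a compact interval $I_v$, a
Lipschitz \emph{label} $\sigma_v:I_v\to\R$, an \emph{argument} $g_v$, and an
\emph{output} $f_v=\sigma_v\circ g_v$.
\begin{enumerate}
\item If $v$ is the leaf of $x_j$, then $g_v(x)=x_j$ and $I_v=[l_j,u_j]$.
\item Otherwise, $g_v$ is the sum of the outputs of the children of $v$. In this
case we require that $g_v(D)\subseteq I_v$ and that $\sigma_v$ is non-decreasing.
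\end{enumerate}
The function $f$ is the output of the root $o$. The \emph{level} $k(v)$ is the
distance from $v$ to $o$, and the \emph{depth} $d$ is the largest level. We let
$K\geq1$ be a common Lipschitz constant of the labels.
\end{definition}

Several other constructions reduce to this form.
\begin{enumerate}
\item Positive weights and biases can be absorbed into the labels.
\item A non-increasing label $\sigma$ can be replaced by $t\mapsto\sigma(-t)$ if the
labels of its children are negated. Repeating this pushes all signs to the leaves,
whose labels need not be monotone. In particular, $-f$ is again nested.
\item A product of positive functions is the exponential of a sum of logarithms.
\end{enumerate}

\begin{definition}\label{def:coc}
A nested function has the \emph{convex-over-concave} (COC) property if, for every
internal node $v$, the label $\sigma_v$ is convex or the argument $g_v$ is concave.
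\end{definition}

For instance, COC holds if the labels on each path from the root to a leaf are first
convex and then concave, with one arbitrary label allowed in between.

For complexity statements we must say how labels are given. A \emph{piecewise
polynomial} on a rational interval is a subdivision into finitely many closed
rational intervals, with a densely encoded rational polynomial on each. It need not
be continuous. It is \emph{within $\delta$} of a function if each polynomial is
within $\delta$ of that function on its own piece.

\begin{definition}\label{def:size}
A nested function has \emph{size} $N$ if $N$ bounds the number of nodes and the
encoding lengths of the rational data $K$ and $I_v$, and if a piecewise polynomial
within $\delta$ of each label can be computed in time bounded by a fixed polynomial
in $N$ and $\log(1/\delta)$.
\end{definition}

The usual labels qualify whenever their Lipschitz constants have polynomial encoding
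length. For the exponential and the logistic function, use Taylor polynomials on
unit intervals, and constants where the function is close to its limit. For the
logarithm, use Taylor polynomials on intervals whose endpoints have ratio at most
$2$.

\subsection{Main result: concave envelopes}

Fix a slope $c$. Working from the leaves to the root, we attach two univariate
functions to each node $v$. For $t\in I_v$ and $0\leq s\leq K^{k(v)}$, let
\begin{align}
\psi_v(t)&:=\begin{cases}
c_j\,t & \text{if $v$ is the leaf of $x_j$},\\[1mm]
\displaystyle\max_{0\leq r\leq K^{k(v)+1}}\Big\{rt-\sum_{v'\text{ child of }v}h_{v'}(r)\Big\}
& \text{otherwise},
\end{cases}\label{eq:psi}\\
h_v(s)&:=\max_{t\in I_v}\,\{s\,\sigma_v(t)-\psi_v(t)\}.\label{eq:h}
\end{align}
Both steps are one-dimensional conjugations. One can think of $\psi_v(t)$ as the
convexified cost, at prices $c$, of raising the argument of $v$ to $t$. We write
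$h_v^c$ when the dependence on $c$ matters.

\begin{theorem}\label{thm:formula}
Let $f$ be a nested function of depth $d$ with the COC property. Then
$\beta(c)=h_o^c(1)$ for every $c$, and for every $x\in D$,
\[
\conc(f,D)(x)=\min_{\|c\|_\infty\leq K^{d+1}}\ \{c^\top x+h_o^c(1)\}.
\]
\end{theorem}

The maximization in \eqref{eq:h} is not a concave problem, so the formula alone does
not give an efficient algorithm. The next result provides one.

\begin{theorem}\label{thm:poly}
Fix $d$. Let $f$ be a nested function of depth at most $d$ and size $N$ with the COC
property. Given rational $\hat x\in D$ and $\varepsilon\in(0,1)$, one can compute
rational $c$ and $\bar\beta$ such that
\[
f(x)\leq c^\top x+\bar\beta\quad\forall x\in D,
\qquad\text{and}\qquad
c^\top\hat x+\bar\beta\leq\conc(f,D)(\hat x)+\varepsilon,
\]
in time polynomial in $N$ and in the encoding lengths of $\hat x$ and $\varepsilon$.
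\end{theorem}

Thus $c^\top\hat x+\bar\beta$ evaluates the envelope. Moreover, any point
$(\hat x,\hat y)$ that lies more than $\varepsilon$ above the envelope is cut off by
the valid inequality $y\leq c^\top x+\bar\beta$.

\begin{example}\label{ex:gap}
Let $f(x)=1/(1+e^{x_1}+e^{x_2})$ on $[0,T]^2$, which is the softmax with $x_0=0$. At
the vertex $(0,T)$, the envelope equals $f(0,T)<e^{-T}$. Now consider any
overestimator $\gamma(\log f(x))$ with $\gamma$ concave, such as the log-sum-exp
upper bound of \cite{wei}. On the range $[-\log(1+2e^T),-\log3]$ of $\log f$, the
function $\gamma$ lies above the chord of the exponential. Hence its value at
$(0,T)$ is at least
\[
\frac13\cdot\frac{\log(1+2e^T)-\log(2+e^T)}{\log(1+2e^T)-\log3}
=\frac{\log2+o(1)}{3T}.
\]
It exceeds the envelope by a factor that is exponential in the width of the box.
\end{example}

\begin{example}\label{ex:monomial}
Let $f(x)=\prod_j x_j^{a_j}$ with real exponents and $l_j>0$. Since
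$e^t=\max_{r>0}\{rt+r-r\log r\}$, the two steps at the root merge into one:
\[
\beta(c)=\max_{r>0}\Big\{r-r\log r+\sum_{j=1}^n\ \max_{l_j\leq t\leq u_j}
\{ra_j\log t-c_jt\}\Big\}.
\]
If $a_j,c_j>0$, the $j$-th inner maximum is attained at $\clip_j(ra_j/c_j)$.
Otherwise it is attained at an endpoint, which changes at most once as $r$ grows.
So there are at most $2n$ breakpoints in $r$. Between two of them, the expression in
braces has the form $(A-1)r\log r+Br+C$, where $A$ is the sum of the exponents of
the variables strictly between their bounds. Its maximum is at a breakpoint or, if
$A<1$, at $r=\exp(B/(1-A)-1)$. Sorting the breakpoints gives $\beta(c)$ with
$O(n\log n)$ arithmetic operations and elementary function evaluations.
\end{example}

\paragraph{Reach of Theorem \ref{thm:poly}.}
Appendix~\ref{app:list} lists common functions with the COC property. The next
theorem shows that the order of the labels in that property is forced.

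Fix $d\geq1$ and activations $\rho_0,\dots,\rho_d:\R\to\R$. A \emph{tree network}
with these activations has all its leaves at level $d$ and uses each variable once.
The leaf of $x_j$ outputs $\rho_d(wx_j+b)$. A node at level $k<d$ outputs
$\rho_k(b+\sum_i w_iy_i)$, where the $y_i$ are the outputs of its children. The tree,
the rational biases, the positive rational weights and the box form the input.

\begin{theorem}\label{thm:dichotomy}
Suppose that each $\rho_k$ is non-decreasing, non-constant, Lipschitz and $C^2$, and
that a piecewise polynomial within $\delta$ of $\rho_k$ on $[-R,R]$ can be computed
in time polynomial in $\log R$ and $\log(1/\delta)$. If there are $i<j$ such that
$\rho_i$ is not convex and $\rho_j$ is not concave, then evaluating the concave
envelope of a tree network is NP-hard. Otherwise it can be done in polynomial time.
\end{theorem}

For instance, a softplus neuron fed by logistic neurons is tractable, while a
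logistic neuron fed by softplus neurons is not. For the functions that motivated us,
we obtain the following.

\begin{corollary}\label{cor:three}
Consider the functions in \eqref{eq:three}, with rational data and $w_j>0$, over a
rational box. For monomials, assume that $l_j>0$ for all $j$.
\begin{enumerate}
\item The concave envelope can be evaluated, together with a cut as in
Theorem~\ref{thm:poly}, in time polynomial in the input length, in
$\log(1/\varepsilon)$ and in $W$. Here $W=\max_j\max\{|l_j|,|u_j|\}$ for the softmax,
$W=\max_j|a_j|$ for monomials, and $W=1$ for the Gaussian kernel.
\item Evaluating the convex envelope is NP-hard in all three cases, even when $W$ is
bounded by a polynomial in the input length. For the softmax, this holds even if
$x_0=0$ and all other intervals have the same, arbitrarily small, fixed width.
\end{enumerate}
\end{corollary}

\paragraph{Connection to the recursion over facets.}
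In \cite{cm}, the envelope is built along a chain of faces of the box, with one
S-shaped univariate function per face. The same picture holds for the softmax,
although its argument is not affine. Its partial derivatives lie in $[0,\frac14]$
for $x_0$ and in $[-\frac14,0]$ for the other variables. By Lemma~\ref{lem:slopes}
below, only slopes in these ranges matter.

\begin{proposition}\label{prop:softmax}
Let $f$ be the softmax output in \eqref{eq:three}. Let $c_0\in[0,\frac14]$ and
$c_1,\dots,c_n\in[-\frac14,0]$. Put $\bar p=(1+\sqrt{1-4c_0})/2$ and
\[
X(\tau,t):=\big(\tau,\ \clip_1(t+\log|c_1|),\ \dots,\ \clip_n(t+\log|c_n|)\big).
\]
Every maximizer of $f(x)-c^\top x$ over $D$ lies on one of the polygonal paths
\[
\{X(l_0,t):t\in\R\},\qquad \{X(u_0,t):t\in\R\},\qquad
\{X(t,\,t-2\log\bar p):t\in[l_0,u_0]\}.
\]
Each path has at most $2n+1$ segments, and on each segment $f$ is constant or a
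scaled logistic function. The intercept $\beta(c)$ can be computed with
$O(n\log n)$ arithmetic operations and elementary function evaluations.
\end{proposition}

There are limits to these results. Unlike the formula of \cite{cm},
Theorem~\ref{thm:formula} keeps an outer convex minimization over $c$, and
Theorem~\ref{thm:poly} solves it with the ellipsoid method. The degree of the
running time grows with the depth, and we do not know whether it must. Expressions
in which a variable occurs twice are not covered. Finally, our hardness results
concern accuracy given in binary, and they do not exclude running times polynomial
in $1/\varepsilon$.

\section{Preliminary lemmas}\label{sec:lemmas}

The first lemma confines the slopes to a compact set.

\begin{lemma}\label{lem:slopes}
Let $f$ be continuous on $D$. Suppose that for each $j$, the difference quotients of
$f$ with respect to $x_j$ lie in $[\underline c_j,\overline c_j]$. Then, for every
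$x\in D$,
\[
\conc(f,D)(x)=\min_{c}\{c^\top x+\beta(c)\},
\]
and the minimum is attained at some $c$ with $\underline c\leq c\leq\overline c$.
\end{lemma}
\begin{proof}
The set $\conv(S)$ is compact, so the concave envelope is upper semicontinuous. It
is therefore the infimum of its affine overestimators, which is
$\inf_c\{c^\top x+\beta(c)\}$.

If $c_j\geq\overline c_j$, the function $y\mapsto f(y)-c^\top y$ is non-increasing in
$y_j$, so it has a maximizer with $y_j=l_j$. On this range, $c^\top x+\beta(c)$ is
thus affine in $c_j$ with slope $x_j-l_j\geq0$. Lowering $c_j$ to $\overline c_j$
does not increase it. The case $c_j\leq\underline c_j$ is symmetric. The infimum is
attained because $\beta$ is continuous.
\end{proof}

The second lemma is one step of the recursion. It says that convexifying the cost of
the argument loses nothing in either case of Definition~\ref{def:coc}.

\begin{lemma}\label{lem:node}
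Let $g$ be continuous on $D$, let $I\supseteq g(D)$ be a compact interval, and let
$\sigma:I\to\R$ be non-decreasing and $K$-Lipschitz. For $s\geq0$ and $R\geq sK$,
define
\[
H(r)=\max_{x\in D}\{r\,g(x)-c^\top x\},\qquad
\psi(t)=\max_{0\leq r\leq R}\{rt-H(r)\}.
\]
If $\sigma$ is convex or $g$ is concave, then
\[
\max_{t\in I}\{s\,\sigma(t)-\psi(t)\}=\max_{x\in D}\{s\,\sigma(g(x))-c^\top x\}.
\]
\end{lemma}
\begin{proof}
By definition,
\begin{equation}\label{eq:maxmin}
\psi(t)=\max_{0\leq r\leq R}\ \min_{x\in D}\ \{r\,(t-g(x))+c^\top x\}.
\end{equation}
Hence $\psi(g(x))\leq c^\top x$ for all $x\in D$, which proves ``$\geq$''. For the
converse, fix $t\in I$. We find $x\in D$ with
$s\sigma(t)-\psi(t)\leq s\sigma(g(x))-c^\top x$.

\paragraph{Case 1: $\sigma$ is convex.}
Let $\gamma\in[0,K]$ be a one-sided derivative of $\sigma$ at $t$ (take $\gamma=0$ if
$I$ is a point). Put $r=s\gamma\in[0,R]$, and let $x$ attain $H(r)$. Then
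$\psi(t)\geq r(t-g(x))+c^\top x$, and so
\[
s\sigma(t)-\psi(t)\leq s\big[\sigma(t)+\gamma\,(g(x)-t)\big]-c^\top x
\leq s\sigma(g(x))-c^\top x.
\]

\paragraph{Case 2: $g$ is concave.}
The function in \eqref{eq:maxmin} is continuous, affine in $r$ and convex in $x$, and
both domains are compact and convex. By the minimax theorem, some $x\in D$ satisfies
\[
\psi(t)=c^\top x+R\max\{0,\,t-g(x)\}.
\]
Since $\sigma$ is non-decreasing and $K$-Lipschitz, we have
$s\sigma(t)\leq s\sigma(g(x))+sK\max\{0,t-g(x)\}$. Subtracting and using $R\geq sK$
gives the claim.
\end{proof}

The third lemma lets us carry out a one-dimensional conjugation to high accuracy.
For piecewise polynomials $A$ and $B$ on the same interval, let
\[
T[A,B](s):=\max_t\,\{A(t)+sB(t)\},
\]
where the maximum runs over all closed pieces of a common subdivision.

\begin{lemma}\label{lem:transform}
Given piecewise polynomials $A$ and $B$, a rational interval $J$ and a rational
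$\delta\in(0,1)$, one can compute in polynomial time a piecewise polynomial within
$\delta$ of $T[A,B]$ on $J$.
\end{lemma}

The proof is in Appendix~\ref{app:transform}. We also use the following consequence
of the ellipsoid method, specialized to a cube.

\begin{lemma}[{\cite[Theorem 4.3.13]{gls}}]\label{lem:gls}
Let $F:\R^n\to\R$ be convex and given by an oracle that returns its value at a
rational point within any requested rational accuracy. Given rational $R>0$ and
$\varepsilon\in(0,1)$, one can find in oracle-polynomial time a rational $c$ such
that $F(c)\leq F(c')+\varepsilon$ for all $c'\in[-R,R]^n$.
\end{lemma}

The cited theorem compares $c$ only with points at distance at least $\varepsilon$
from the boundary. The form above follows by applying it to $[-R-1,R+1]^n$.

\section{Concave envelope proofs}\label{sec:envelope}

\subsection{Exactness of the recursion}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
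For a node $v$, let $D_v$ be the box of the variables in the subtree of $v$, and let
$c_v$ be the corresponding part of $c$. We show by induction from the leaves that
\begin{equation}\label{eq:invariant}
h_v(s)=\max_{x\in D_v}\{s\,f_v(x)-c_v^\top x\}\qquad\text{for }0\leq s\leq K^{k(v)}.
\end{equation}
For a leaf, this is the definition. Let $v$ be internal. Its children depend on
disjoint sets of variables, so the inductive hypothesis gives
\[
\sum_{v'\text{ child of }v}h_{v'}(r)=\max_{x\in D_v}\{r\,g_v(x)-c_v^\top x\}
\qquad\text{for }0\leq r\leq K^{k(v)+1}.
\]
By the COC property, Lemma~\ref{lem:node} applies with $R=K^{k(v)+1}\geq sK$, and it
yields \eqref{eq:invariant}.

Taking $v=o$ and $s=1$ gives $h_o^c(1)=\beta(c)$. Each variable reaches the root
through at most $d+1$ labels, so $f$ is $K^{d+1}$-Lipschitz in each variable. The
formula now follows from Lemma~\ref{lem:slopes}.
\end{proof}

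\subsection{Running time}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
We first evaluate $\beta(c)$ for a rational $c$. Fix $\delta>0$, and replace each
label by a piecewise polynomial $\tilde\sigma_v$ within $\delta$ of it. Going from the
leaves to the root, use Lemma~\ref{lem:transform} to compute piecewise polynomials
\[
\tilde\psi_v\ \text{ within $\delta$ of }\
T\Big[-\sum_{v'\text{ child of }v}\tilde h_{v'},\ \mathrm{id}\Big],
\qquad
\tilde h_v\ \text{ within $\delta$ of }\ T[-\tilde\psi_v,\ \tilde\sigma_v],
\]
on $I_v$ and $[0,K^{k(v)}]$, respectively. At a leaf, take $\tilde\psi_v=\psi_v$.

If $A$ and $B$ change by at most $\delta_1$ and $\delta_2$, then
$\max_t\{A(t)+sB(t)\}$ changes by at most $\delta_1+|s|\delta_2$. So the error $e_v$
of $\tilde h_v$ with respect to $h_v$ satisfies
\[
e_v\leq\sum_{v'\text{ child of }v}e_{v'}+(K^d+2)\,\delta.
\]
Therefore $e_o\leq N(K^d+2)\delta$. We compare here with the exact recursion for the
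true labels, so the approximations need not be convex, concave or monotone.

Each level increases the total encoding length at most polynomially, and there are at
most $d+1$ levels. Hence $\beta(c)=h_o^c(1)$ can be computed within any $\delta'>0$ in
time polynomial in $N$, in the encoding length of $c$, and in $\log(1/\delta')$.

The function $F(c)=c^\top\hat x+\beta(c)$ is convex. By Theorem~\ref{thm:formula} and
Lemma~\ref{lem:gls} with $R=K^{d+1}$, we find in polynomial time a rational $c$ with
$F(c)\leq\conc(f,D)(\hat x)+\varepsilon/2$. Compute $\beta(c)$ within $\varepsilon/4$
and add $\varepsilon/4$. The result $\bar\beta$ lies in
$[\beta(c),\beta(c)+\varepsilon/2]$, so both required inequalities hold.
\end{proof}

\subsection{The softmax}

\begin{proof}[Proof of Proposition~\ref{prop:softmax}]
Let $x$ maximize $\Phi(x)=f(x)-c^\top x$ over $D$. Put $p=f(x)$ and $t=x_0-2\log p$.
For $j\geq1$,
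\[
\partial_j\Phi(x)=|c_j|-p^2e^{x_j-x_0}=|c_j|-e^{x_j-t}.
\]
This derivative is non-negative if $x_j>l_j$ and non-positive if $x_j<u_j$. Hence
$x_j=\clip_j(t+\log|c_j|)$, that is, $x=X(x_0,t)$.

If $x_0\in\{l_0,u_0\}$, then $x$ lies on one of the first two paths. Otherwise,
\[
0=\partial_0\Phi(x)=p(1-p)-c_0,\qquad 0\geq\partial_0^2\Phi(x)=p(1-p)(1-2p).
\]
So $p\geq\frac12$ and $p=\bar p$, and $x$ lies on the third path.

Along each path, every coordinate $j\geq1$ leaves its lower bound at most once and
reaches its upper bound at most once. This gives at most $2n$ breakpoints. Between
two of them, each coordinate is either constant or equal to $t$ plus a constant. Thus
$f$ equals $e^{x_0}/(B+Ce^t)$ on the first two paths and $e^t/(B+Ce^t)$ on the third,
with constants $B,C\geq0$, and $c^\top x$ is affine in $t$.

On such a segment, either $\Phi$ is affine or its stationary points solve a non-zero
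equation of degree at most two in $e^t$. It suffices to compare these points and the
endpoints. After sorting the breakpoints, $B$, $C$ and the affine part can be updated
with $O(1)$ operations per breakpoint.
\end{proof}

\section{Hardness and classification proofs}\label{sec:hardness}

\subsection{A concave label over convex ones}

\begin{lemma}\label{lem:hard}
Let $\sigma$ be $C^2$ near a rational $t_0$, with $\sigma'(t_0)>0>\sigma''(t_0)$. Let
$\varphi$ be $C^2$ on a rational interval $[l,u]$, with $\varphi''>0$ and
$\varphi(l)\neq\varphi(u)$. Suppose that both functions can be evaluated within
$\delta$ in time polynomial in $\log(1/\delta)$. Then it is NP-hard to evaluate the
concave envelope of
\[
f(x)=\sigma\Big(t_0+\sum_{j=1}^n w_j\varphi(x_j)\Big),\qquad w_j\in\mathbb{Q}\cap(0,1],
\]
at the center of $[l,u]^n$.
\end{lemma}
\begin{proof}
Choose constants $\kappa,\Lambda,\eta>0$ with the following properties. On $[l,u]$,
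we have $\varphi''\geq\kappa$ and $|\varphi|,|\varphi'|\leq\Lambda$. On
$[t_0-\eta,t_0+\eta]$, we have $\sigma'\geq\kappa$ and
$-\Lambda\leq\sigma''\leq-\kappa$. Fix a rational $\theta\in(0,1]$ with
$\theta\Lambda\leq\eta$ and $\theta\Lambda^3\leq\kappa^2$.

Let the positive integers $q_1,\dots,q_n$, with sum $Q$, be an instance of
\textsc{Partition}. Set $w_j=\theta q_j/Q$. The argument $g(x)$ of $\sigma$ then stays
in $[t_0-\eta,t_0+\eta]$, and
\[
\partial_j^2f=w_j\,\sigma'\varphi''+w_j^2\,\sigma''(\varphi')^2
\geq w_j(\kappa^2-\theta\Lambda^3)\geq0.
\]
So $f$ is convex in each variable. Rounding the coordinates of a point independently
to $l$ or $u$, while preserving their means, cannot decrease the expected value of
$f$. Hence the envelope at the center is the maximum of $\E f(Y)$ over random
vertices $Y$ whose mean is the center.

Write $Y_j=l+(u-l)Z_j$, where $Z_j\in\{0,1\}$ and $\E Z_j=\frac12$. With
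$\Delta=\varphi(u)-\varphi(l)$ and $\bar t=t_0+\theta(\varphi(l)+\varphi(u))/2$, we have
\[
g(Y)=\bar t+\frac{\theta\Delta}{Q}\Big(\sum_jq_jZ_j-\frac Q2\Big).
\]
In particular $\E g(Y)=\bar t$, and strong concavity of $\sigma$ gives
\[
\E f(Y)\leq\sigma(\bar t)-\frac\kappa2\,\E\big(g(Y)-\bar t\big)^2.
\]
If $\sum_jq_jz_j=Q/2$ for some $z\in\{0,1\}^n$, let $Z$ equal $z$ or its complement
with equal probability. This shows that the envelope equals $\sigma(\bar t)$.
Otherwise $|\sum_jq_jZ_j-Q/2|\geq\frac12$ always, and the envelope is at most
$\sigma(\bar t)-\kappa\theta^2\Delta^2/(8Q^2)$. The two cases are distinguished with
$O(\log Q)$ bits of accuracy.
\end{proof}

\subsection{The dichotomy and its consequences}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Suppose first that there is no pair $i<j$ as in the statement. Absorbing weights and
biases into the labels turns a tree network into a nested function of depth $d$. Its
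size is polynomial because the activations are Lipschitz and $d$ is fixed.

If all activations are convex, COC holds. Otherwise, let $i$ be the first index for
which $\rho_i$ is not convex. The labels at levels $k<i$ are convex. All activations
at levels $k>i$ are concave and non-decreasing, so the argument of every internal
node at a level $k\geq i$ is concave. Thus COC holds again, and
Theorem~\ref{thm:poly} applies.

Now suppose that $i<j$, that $\rho_i$ is not convex, and that $\rho_j$ is not concave.
Every $\rho_k$ has a point $\tau_k$ with $\rho_k'(\tau_k)>0$. On an open interval where
$\rho_k''$ does not vanish, $\rho_k'$ is strictly monotone and non-negative, hence
positive. So we may also require that $\rho_i''(\tau_i)<0$ and $\rho_j''(\tau_j)>0$,
with $\tau_i$ rational.

We build the two functions of Lemma~\ref{lem:hard} from chains of nodes with a single
child. Let $F$ be $C^2$ with $F'(\xi)>0$. Let $G=\rho_k(b+wF)$, where $w>0$ and
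$b=\tau_k-wF(\xi)$. Then $G'(\xi)>0$ and
\[
G''(\xi)=w\,\rho_k'(\tau_k)F''(\xi)+w^2\rho_k''(\tau_k)F'(\xi)^2.
\]
This gives two ways to control the sign of $G''(\xi)$:
\begin{enumerate}
\item[(a)] if $F''(\xi)\neq0$ and $w$ is small, it is the sign of $F''(\xi)$;
\item[(b)] if $\rho_k''(\tau_k)\neq0$ and $w$ is large, it is the sign of
$\rho_k''(\tau_k)$.
\end{enumerate}
These inequalities are strict, so $w$ and $b$ can be taken rational.

Start from $F(x)=x$ and $\xi=0$. Apply the activations at levels $d,\dots,j+1$ with
$w=1$, the one at level $j$ using (b), and those at levels $j-1,\dots,i+1$ using (a).
The result is a function $\varphi$ with $\varphi'>0$ and $\varphi''>0$ on some rational
interval $[l,u]$.

Next, start from $F=\rho_i$ and $\xi=t_0:=\tau_i$, and apply the activations at levels
$i-1,\dots,0$ using (a). The result is a function $\sigma$ with
$\sigma'(t_0)>0>\sigma''(t_0)$.

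Both functions are fixed and can be evaluated in polynomial time. Every
$\sigma(t_0+\sum_mw_m\varphi(x_m))$ is a tree network, branching only at level $i$.
Lemma~\ref{lem:hard} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
For the first part, we exhibit nested representations with the COC property.

For the softmax, the root has the logistic label $t\mapsto1/(1+e^{-t})$ and two
children. One is the leaf of $x_0$, with the identity label. The other has the label
$t\mapsto-\log(-t)$ and the leaves $-e^{x_j}$, $j\geq1$. This label is increasing and
convex. The argument of the root is $x_0-\log\sum_{j\geq1}e^{x_j}$, which is concave.

For monomials and for the Gaussian kernel, the root has the convex label $e^t$. The
leaves are $a_j\log x_j$ and $-w_j(x_j-m_j)^2$, respectively.

In each case, the intervals and the Lipschitz constants have encoding length
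polynomial in the input length and in $W$. Theorem~\ref{thm:poly} applies.

For the second part, apply Lemma~\ref{lem:hard} to $-f$, with $t_0=0$. The choice
$\sigma(t)=-e^{-t}$ and $\varphi(x)=-\log x$ on $[1,2]$ gives the monomial
$\prod_jx_j^{w_j}$. The same $\sigma$ with $\varphi(x)=x^2$ on $[1,2]$ gives the
Gaussian kernel.

For the softmax, take $\sigma(t)=-1/(1+t)$ and $\varphi(y)=e^y$ on $[0,\omega]$, for any
fixed rational $\omega>0$. The resulting function is the negative of the softmax at
$x_0=0$ and $x_j=y_j+\log w_j$. The shifts $\log w_j$ have magnitude $O(\log Q)$.
Rounding each of them to a rational within $\delta$ changes the function, and hence
its envelope, by at most $\delta/4$, because
$\sum_{j\geq1}|\partial_jf|=f(1-f)\leq\frac14$. Taking $\delta$ to be a small constant
times $Q^{-2}$ preserves the gap in Lemma~\ref{lem:hard}.
\end{proof}

\appendix

\section{Functions with the COC property}\label{app:list}

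Table~\ref{tab:coc} lists common cases. All labels are assumed Lipschitz on the
relevant intervals, and $\sigma$ is non-decreasing. The last column gives the reason
why the root satisfies Definition~\ref{def:coc}.

\begin{table}[h]
\centering
\caption{Common nested functions with the COC property}\label{tab:coc}
\renewcommand{\arraystretch}{1.35}
\small
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Name} & \textbf{Function} & \textbf{Conditions} & \textbf{Root}\\ \hline
Softmax output & $e^{x_0}/\sum_je^{x_j}$ & none & concave argument\\ \hline
Signomial term & $\prod_jx_j^{a_j}$ & $l_j>0$ & convex label\\ \hline
Separable product & $\prod_j\varphi_j(x_j)$ & $\varphi_j>0$ & convex label\\ \hline
Radial kernel & $\sigma(-\sum_jw_j(x_j-m_j)^2)$ & $w_j\geq0$ & concave argument\\ \hline
Two activation layers & $\sigma(b+\sum_jw_j\rho(x_j))$ & $\sigma$ convex & convex label\\ \hline
Production function & $\sigma(\sum_jw_jx_j^{a_j})$ & $l_j,w_j>0$, $0<a_j\leq1$ & concave argument\\ \hline
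\end{tabular}
\end{table}

\section{Proof of Lemma \ref{lem:transform}}\label{app:transform}

We use two standard facts. Resultants, discriminants and square-free parts of
bivariate integer polynomials can be computed in polynomial time \cite{bpr}. All
complex roots of a univariate integer polynomial can be approximated within $\eta$ in
time polynomial in its encoding length and in $\log(1/\eta)$ \cite{pan}.

Write $H=T[A,B]$. Let $\Lambda\geq1$ be a rational bound on $|B|$ of polynomial
encoding length. Then $H$ is $\Lambda$-Lipschitz. At a rational $s$, we can compute
$H(s)$ to any accuracy in polynomial time, by approximating the critical points on
each piece.

\paragraph{Step 1: an algebraic equation for $H$.}
Consider one piece, with endpoints $t_1,t_2$ and polynomials $A,B$. Form the two
polynomials $y-A(t_i)-sB(t_i)$ in the variables $(s,y)$. If $A'(t)+sB'(t)$ has degree
$e\geq1$ in $t$, also form
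\[
\operatorname{Res}_t\big(A'(t)+sB'(t),\ y-A(t)-sB(t)\big).
\]
This resultant is not identically zero. Indeed, it has degree $e$ in $y$ at every $s$
for which the leading coefficient of $A'+sB'$ does not vanish. It vanishes at $(s,y)$
whenever $y$ is a critical value of $A+sB$. If instead $A'+sB'$ does not depend on
$t$, the maximum over the piece is attained at an endpoint.

The product of these polynomials over all pieces therefore vanishes at $(s,H(s))$ for
every $s$. Let $P(s,y)$ be its square-free part as a polynomial in $y$ over
$\mathbb{Q}(s)$, scaled to lie in $\mathbb{Z}[s,y]$. Then $P(s,H(s))=0$ for all but
finitely many $s$, and hence for all $s$ by continuity.

Let $a(s)$ be the leading coefficient of $P$ in $y$. Let $Z\subset\mathbb{C}$ consist
of the zeros of $a$ and of the discriminant of $P$ in $y$. Both are non-zero
polynomials of polynomial encoding length.

\paragraph{Step 2: a subdivision of $J$.}
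Put $\eta=\delta/\Lambda<1$. Compute a set $Z'$ of polynomially many rationals such
that the real part of each point of $Z$ is within $\eta$ of $Z'$.

Starting from $J$, bisect an interval with midpoint $m$ and length $\ell$ whenever
$\ell>\eta$ and $\operatorname{dist}(m,Z')<10\ell$. At each scale, at most $21|Z'|$
intervals are bisected. The number of scales is $O(1+\log(1+|J|/\eta))$. So the process
ends with polynomially many intervals.

On a final interval with $\ell\leq\eta$, output a constant within $\delta/2$ of $H(m)$.
Its error is at most $\delta/2+\Lambda\eta/2=\delta$.

\paragraph{Step 3: interpolation.}
Consider a final interval with $\ell>\eta$. Every point of $Z$ is at distance more than
$9\ell$ from $m$. On the disc $|s-m|<9\ell$, the roots of $P(s,\cdot)$ are therefore
distinct holomorphic functions of $s$. Since $H$ is continuous, it agrees with one of
them on the whole interval.

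If $|s-m|\leq8\ell$, then $s$ is at distance at least $\eta$ from every zero of the
integer polynomial $a$. Hence $|a(s)|\geq\eta^{\deg a}$. By Cauchy's bound on the roots
of a polynomial, the holomorphic extension of $H$ is bounded on this disc by a
computable number $\Theta$, with $\log\Theta$ polynomial in the input length. Cauchy's
estimates then give, on the interval,
\[
\frac{|H^{(M+1)}|}{(M+1)!}\leq\frac{\Theta}{(7\ell)^{M+1}}\qquad\text{for every }M\geq1.
\]
So the polynomial that interpolates $H$ at $M+1$ equally spaced points of the interval
has error at most $\Theta\,7^{-(M+1)}$. This is at most $\delta/2$ for a polynomially
bounded $M$.

Each Lagrange basis polynomial is at most $M^M$ in absolute value on the interval.
Interpolating rational values within $\delta/(2(M+1)M^M)$ of those of $H$ therefore
adds an error of at most $\delta/2$. These values, and the resulting polynomial, can be
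computed in polynomial time. \qed

\end{document}
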